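# Compact Koppelman formulas on cones of any degree and on arbitrary rational singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lärkäng and Ruppenthal obtained compact $\bar\partial$-homotopy operators on cones over smooth complete intersections of small degree, for $p$ above a threshold. We construct such operators on the cone over every projective manifold, for all $1<p\le\infty$. We determine the exact obstruction and exactly when the full Sobolev gain is possible. We also construct compact homotopy operators on every variety with rational singularities, isolated or not, for $p$ in an explicit interval around $2$. Finally, we prove the optimal gain for the original Andersson–Samuelsson operator.

## 1. Introduction

Throughout, $X$ is a reduced analytic set of pure dimension $n$ in an open subset of $\mathbb C^N$. Forms live on $X_{\rm reg}$, with the induced metric, and $\bar\partial$ is taken in the sense of distributions there. A form is $C^\alpha$ if it can be written $\sum u_I\,d\bar z_I$ with coefficients that are $C^\alpha$ for the Euclidean distance. We write $[\bar\partial,K]=\bar\partial K+K\bar\partial$, and $p^*=2np/(2n-p)$ for $p<2n$.

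### Known results

Let $X$ be the cone over a smooth complete intersection of multidegree $(d_1,\dots,d_\nu)$, with $\delta:=\sum(d_i-1)\le 2n-1$. Lärkäng and Ruppenthal [LR, Theorem 1.1] proved that the Koppelman operator $\mathcal K$ of Andersson–Samuelsson [AS] is compact
$$L^p\to L^p\quad\Big(p>\frac{2n}{2n-\delta}\Big),\qquad L^\infty\to C^\alpha\quad(\alpha<1).$$
The best other results that I know are these.

* Andersson, Lärkäng, Ruppenthal, Samuelsson Kalm and Wulcan [ALRSW] proved an analogue for du Val surface singularities.
* On cones over projective manifolds, Ruppenthal [R1] computed the $L^p$-cohomology when $2n/p\notin\mathbb Z$ or $p=1$. For other $p$ one summand was left undecided; for $p=2$ see [OV]. Hölder estimates for closed $(0,1)$-forms are in [RZ, R2].
* On rational singularities, Ruppenthal [R3] proved local $L^2$-solvability for the strong extension of $\bar\partial$, without compactness.
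* $L^2$-compactness is known for isolated singularities [R4, OR] and for surfaces [BP]. For general singularities it is known in the extreme degrees [LT, B].

### Cones of any degree

Let $X$ be the cone over a projective manifold $Y\subset\mathbb P^{N-1}$. Let $\mathcal H^q_k\cong H^q(Y,\mathcal O(k))$ be the space of harmonic forms, regarded as $k$-homogeneous $(0,q)$-forms on $X^*=X\setminus\{0\}$. For $1<p<\infty$ put
$$a_q=q-\frac{2n}p,\qquad \mathcal H^q(p)=\bigoplus_{k>a_q}\mathcal H^q_k .$$
The forms in $\mathcal H^q(p)$ are closed and are $L^p$ near $0$. For $q\ge1$ this space is finite-dimensional, by Serre vanishing.

Call $(p,q)$ *resonant* if $a_q\in\mathbb Z$ and $H^{q-1}(Y,\mathcal O(a_q))\ne0$. This happens for only finitely many $p$, and never for $p>2n$. Using the coefficients $u_I$ obtained by orthogonal projection, set
$$\|u\|_{W^p_\varepsilon}=\sum_I\big\||z|^\varepsilon\big(|\nabla u_I|+|u_I|/|z|\big)\big\|_{L^p}.$$

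**Theorem A.** *Let $Y$ be any projective manifold, and let $0\in D\Subset D'\Subset X$ be open sets with $D'$ Stein. For $1<p<\infty$ there are linear operators $K:L^p_{0,q}(D')\to L^p_{0,q-1}(D)$, $1\le q\le n$, with the following properties.*

1. *If $\varphi$ is a $(0,q)$-form with $\varphi,\bar\partial\varphi\in L^p(D')$, then*
$$\varphi=\bar\partial K\varphi+K\bar\partial\varphi+P\varphi\quad\text{on }D.$$
*Here $P\varphi$ is holomorphic on $D\setminus\{0\}$ if $q=0$, and $P\varphi\in\mathcal H^q(p)$ if $q\ge1$. No nonzero element of $\mathcal H^q(p)$ is $\bar\partial$-exact on a punctured neighbourhood of $0$.*
2. *$K:L^p\to L^s$ is compact whenever $1/s>1/p-1/(2n)$.*
3. *If $(p,q)$ is not resonant, $K$ is bounded into $W^p_0$. It is then bounded into $L^{p^*}$ if $p<2n$, and into $C^{1-2n/p}(\overline D)$ if $p>2n$.*
4. *If $(p,q)$ is resonant and $p<2n$, some exact $(0,q)$-form in $L^p$ has no solution in $L^{p^*}$ near $0$.*
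5. *The same operators serve for all $p>2n$. Hence (1) holds for $p=\infty$, with $\mathcal H^q(\infty)=\bigoplus_{k\ge q}\mathcal H^q_k$, and $K:L^\infty\to C^\alpha(\overline D)$ is compact for all $\alpha<1$.*

This removes the degree bound, the complete intersection hypothesis and the threshold for $p$, and it gains a full derivative. It also identifies the local $L^p$-cohomology at the vertex with $\mathcal H^q(p)$, including the exponents left open in [R1].

For a complete intersection of any degree with $n\ge2$, we get $P=0$ in degrees $q\ne0,n-1$. In degree $n-1$, the obstruction vanishes exactly when $2n/p\le 2n-1-\delta$.

### Arbitrary rational singularities

Now let $X$ be closed in a pseudoconvex open set $\Omega$. Let $D\Subset D'=X\cap\Omega'$, where $\Omega'\Subset\Omega$ is pseudoconvex. By Hironaka's theorem there is a resolution $\pi:M\to X$ on which $\pi^*dV_X$ is locally comparable to $|t_1^{e_1}\cdots t_n^{e_n}|^2dV(t)$. Let $e$ be the largest exponent occurring over $\overline{D'}$, and put $\kappa=n(e+1)$.

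For open $U\subset X$, let $\mathcal F^p(U)$ be the domain of the strong extension of $\bar\partial$. It consists of the limits of test forms on $U_{\rm reg}$ in the $L^p$ graph norms over compact subsets of $U$.

**Theorem B.** *Suppose that $X$ has rational singularities. There are operators $K,P$, independent of $p$ and depending only on the restriction of a form to a compact subset of $D'$, with the following properties.*

1. *If $|1/p-1/2|<1/(2\kappa)$, then $K:L^p_{0,q}(D')\to L^p_{0,q-1}(D)$ is compact for all $q\ge1$. It is even compact $L^p\to L^2$ if $p\le2$, and $L^2\to L^p$ if $p\ge2$.*
2. *For these $p$ and $\varphi\in\mathcal F^p(D')$, we have $\varphi=[\bar\partial,K]\varphi$ on $D$ if $q\ge1$. If $q=0$, then $\varphi=K\bar\partial\varphi+P\varphi$ with $P\varphi\in\mathcal O(D)$.*
3. *On $(0,1)$-forms, $K:L^p\to L^s$ is bounded for all $2\le p\le\infty$ and $1/s>1/p-1/(2n)$, and compact if $s<\infty$. If such a form $\varphi$ is bounded and closed, $K\varphi$ is a Hölder continuous solution of $\bar\partial u=\varphi$.*

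This covers all canonical singularities in all dimensions. The operator $K$ preserves $\mathcal F^2$, so rationality cannot be dropped, by [R3, Corollary 1.3]. The compactness estimate in the proof needs no hypothesis on the singularities, and gives the following.

**Corollary.** *On the regular part of any pure-dimensional projective variety, with the Fubini–Study metric, the operator $\bar\partial_{\min}+\bar\partial_{\min}^*$ on $(0,\bullet)$-forms has compact resolvent.*

The interval in Theorem B(1) is not claimed to be optimal. On du Val surfaces it does not recover the whole range of [ALRSW].

### The original operator

The operators in Theorems A and B are new. For $\mathcal K$ itself we obtain the exponents that are optimal already in $\mathbb C^n$.

**Theorem C.** *Under the hypotheses of [LR, Theorem 1.1], $\mathcal K$ is bounded $L^p\to L^{p^*}$ for $2n/(2n-\delta)<p<2n$, and $L^p\to C^{1-2n/p}$ for $2n<p<\infty$.*

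## 2. A splitting lemma

**Lemma 1.** *Let $(E^q,\bar\partial)_{0\le q\le n}$ be a complex of Fréchet spaces, exact in positive degrees, whose topologies are defined by Hilbert seminorms. Let $\tau$ be a continuous chain map from $E$ to a complex $B$ of Banach spaces. Then*
$$\tau=[\bar\partial,H]+P_0,$$
*where $H:E^q\to B^{q-1}$ is continuous and linear, and $P_0$ vanishes in positive degrees and maps $E^0$ continuously into $\ker\bar\partial$.*

*Proof.* A continuous linear map from a subspace of $E^q$ to a Banach space extends continuously to $E^q$. Indeed, it is bounded by one Hilbert seminorm, and we can use orthogonal projection in the associated Hilbert space.

Let $Z^q\subset E^q$ be the kernel of $\bar\partial$. Extend $\tau:Z^0\to\ker\bar\partial\subset B^0$ to a map $P_0$ on $E^0$. Since $\tau-P_0$ vanishes on $Z^0$, it equals $H_1\bar\partial$ for a map $H_1:Z^1\to B^0$. This map is continuous by the open mapping theorem. Extend it to $E^1$.

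Inductively, $\tau-\bar\partial H_q$ vanishes on $\bar\partial E^{q-1}=Z^q$. So it equals $H_{q+1}\bar\partial$ in the same way. ∎

## 3. Proof of Theorem A

Integration along the rays of a cone was used in [RZ, R1]. We combine it with an invariant parametrix and with separation of variables in the manner of Kondratiev and Cheeger.

Write $\rho=|z|$, $m_t(z)=tz$ and $A=X\cap\{1/2\le\rho\le2\}$. After a dilation, $D\supset X\cap\{\rho\le2\}$. Choose a Stein open set $D''$ with $D\Subset D''\Subset D'$.

For a $(0,q)$-form $\varphi$ and a $(0,q-1)$-form $u$, scaling gives
$$\begin{aligned}\|\varphi\|_{L^p(2^{-j}A)}&=2^{ja_q}\|m_{2^{-j}}^*\varphi\|_{L^p(A)},\\ \|u\|_{W^p_\varepsilon(2^{-j}A)}&\asymp2^{j(a_q-\varepsilon)}\|m_{2^{-j}}^*u\|_{W^{1,p}(A)}.\end{aligned}\tag{1}$$
Let $\mathcal S_b$ be the space of smooth forms on $X^*$ for which all the seminorms
$$N_{b,l}(u)=\Big\|\big(2^{jb}\|m_{2^{-j}}^*u\|_{C^l(A)}\big)_{j\in\mathbb Z}\Big\|_{\ell^p}$$
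are finite. Note that $N_{b,l}(m_t^*u)\le Ct^bN_{b,l}(u)$ for all $t>0$.

### Step 1. Reduction to smooth forms

The quotient $X^*/\langle m_2\rangle$ is a compact complex manifold. Hodge theory on it gives a pseudodifferential operator $Q$ of order $-1$ such that $1-[\bar\partial,Q]$ is smoothing. Cut off its kernel near the diagonal and lift it to $X^*$. We obtain
$$1=[\bar\partial,Q]+R,\qquad \bar\partial R=R\bar\partial. \tag{2}$$
Both $Q$ and $R$ commute with $m_2^*$, and $R$ has a smooth kernel. Their kernels are supported in $|\zeta-z|\le\eta|z|$. We take $\eta$ so small that they send forms on $D'$ to forms on $D''$.

By (1) and the local estimate $Q:L^p\to W^{1,p}$, the map $Q:L^p(D')\to W^p_0(D'')$ is bounded. Fix a smooth function $\chi(\rho)$ equal to $1$ for $\rho\le1/2$ and to $0$ for $\rho\ge1$. By (1) again, $\chi R:L^p_{0,q}(D')\to\mathcal S_{a_q}$ is continuous.

### Step 2. A homotopy for each Fourier mode

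Let $\iota$ be contraction with $\sum\bar z_j\,\partial/\partial\bar z_j$. The smooth forms with $\iota\alpha=0$ and $m_t^*\alpha=t^k\alpha$ for all $t\in\mathbb C^*$ make up the Dolbeault complex $\mathcal A_k$ of $\mathcal O_Y(k)$. Hodge theory on $Y$ gives an operator $G_k$ with $[\bar\partial,G_k]=1-\Pi_k$, where $\Pi_k$ is the harmonic projection.

Expand a smooth form as $u=\sum_k u_k$, where $m_{e^{i\theta}}^*u_k=e^{ik\theta}u_k$. There are unique $\mathcal A_k$-valued functions $\alpha_k,\beta_k$ of $\rho$ such that
$$u_k=\alpha_k(\rho)+\bar\partial\rho\wedge\beta_k(\rho).$$
In these terms,
$$\bar\partial u_k=\bar\partial_Y\alpha_k+\bar\partial\rho\wedge(\alpha_k'-\bar\partial_Y\beta_k).\tag{3}$$
For $c\in\{0,\infty\}$ define
$$G_ku_k=G_k\alpha_k-\bar\partial\rho\wedge G_k\beta_k,\qquad \Pi_ku_k=\Pi_k\alpha_k+\bar\partial\rho\wedge\Pi_k\beta_k,$$
$$I_cu_k=\int_c^\rho\beta_k(x)\,dx=2\int_c^1t^{-k}m_t^*(\iota u_k)\,\frac{dt}t .$$
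The first two operators act on each sphere and commute with dilations, so they are continuous on every $\mathcal S_b$. The last formula gives
$$N_{b,l}(I_cu_k)\le \frac{C}{|k-b|}N_{b,l}(u_k)\quad\text{if } (c=0,\ k<b)\text{ or }(c=\infty,\ k>b),\tag{4}$$
with $C$ independent of $k$. Integration by parts in $\theta$ gives $N_{b,l}(u_k)\le C(1+|k|)^{-2}N_{b,l+2}(u)$.

Let $\pi:M\to X$ be the blow-up of the origin, with exceptional divisor $Y$. By relative Serre vanishing, we can fix $L\ge2n$ such that $\mathcal I=\mathcal O_M(-(L+1)Y)$ has no higher direct images. For a $(0,q)$-form $u\in\mathcal S_{a_q}$ supported in $\{\rho\le1\}$, put
$$Tu=\sum_{k<-L}I_0u_k+\sum_{k>L}I_\infty u_k+\sum_{|k|\le L}\big(G_ku_k+I_{c(k,q)}\Pi_ku_k\big),$$
where $c(k,q)=0$ if $k<a_q$, and $c(k,q)=\infty$ otherwise.

Such a form $u$ also lies in $\mathcal S_{a_q-\varepsilon}$. By (4), $T$ is therefore continuous into $\mathcal S_{a_q-\varepsilon}$ for all small $\varepsilon>0$. Only the term $I_\infty\Pi_ku_k$ with $k=a_q$ prevents us from taking $\varepsilon=0$. Since $\Pi_k\beta_k\in\mathcal H_k^{q-1}$, this term vanishes unless $(p,q)$ is resonant.

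Suppose in addition that $\bar\partial u\in\mathcal S_{a_q+1}$. Formula (3) yields $[\bar\partial,G_k]=1-\Pi_k$. Whenever the integrals converge, it also yields
$$[\bar\partial,I_c]u_k=u_k-\alpha_k(c),\qquad \bar\partial I_c\Pi_ku_k+I_{c'}\Pi_k\bar\partial u_k=\Pi_ku_k-(\Pi_k\alpha_k)(c').$$

We evaluate the boundary terms. Clearly $\alpha_k(\infty)=0$. Since $u\in\mathcal S_{a_q}$ and $p<\infty$, we have $\alpha_k(\rho)=o(\rho^{a_q-k})$ as $\rho\to0$. So $\alpha_k(0)=0$ for $k\le a_q$.

A boundary term can thus remain only for an integer $k_0\in(a_q,a_q+1)$. Its limit exists because $(\Pi_{k_0}\alpha_{k_0})'=O(\rho^{a_q-k_0})$ is integrable at $0$. Hence
$$u=[\bar\partial,T]u+(\Pi_{k_0}\alpha_{k_0})(0),\tag{5}$$
where the last term is omitted if $a_q\in\mathbb Z$.

### Step 3. Removing the cutoff

Let $\varphi,\bar\partial\varphi\in L^p(D')$ and $\psi=R\varphi$. Let $\alpha_k$ now denote the components of $\psi$ on $\{\rho\le1\}$. Put
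$$\gamma_k=-\int\chi'(\rho)\alpha_k(\rho)\,d\rho\in\mathcal A_k,\qquad P_1\psi=(\Pi_{k_0}\alpha_{k_0})(0)+\sum_{a_q+1\le k\le L}\Pi_k\gamma_k .$$
Then $P_1\psi\in\mathcal H^q(p)$, so $\bar\partial P_1=0$. Also $P_1\bar\partial=0$ by (3). Applying (5) to $\chi\psi$ gives
$$\psi=[\bar\partial,T\chi]\psi+P_1\psi+F\psi,\tag{6}$$
where
$$F\psi=(1-\chi)\psi+T(\bar\partial\chi\wedge\psi)-\sum_{a_q+1\le k\le L}\Pi_k\gamma_k .$$
By (6), $F$ commutes with $\bar\partial$. The formula for $F$ involves only the values of $\psi$ on $\{\rho\ge1/2\}$, so $FR$ is defined on all of $L^p(D')$.

For $\rho<1/2$, the definition of $T$ gives $F\psi=\sum_{k>L}\gamma_k$. Let $t$ be a local fibre coordinate on $M=\mathcal O_Y(-1)$. This sum contains no $d\bar t$, is holomorphic in $t$, and contains only powers $t^k$ with $k>L$. By Cauchy's formula it is $t^{L+1}$ times a smooth form on $M$. So $FR$ maps $L^p_{0,q}(D')$ continuously into
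$$E^q=C^\infty_{0,q}(\pi^{-1}D'',\mathcal I).$$

The complex $E$ is exact in positive degrees, by the choice of $L$, the Leray spectral sequence and Cartan's Theorem B. Let $B^q$ consist of the $\mathcal I$-valued forms with bounded $C^{n+1-q}$ norm on a relatively compact neighbourhood of $\pi^{-1}\overline D$ in $\pi^{-1}D''$. Apply Lemma 1 to the restriction map $E\to B$, and define
$$K=Q+T\chi R+HFR,\qquad P=P_1R+P_0FR .$$
Equations (2) and (6) give $\varphi=[\bar\partial,K]\varphi+P\varphi$.

### Step 4. Estimates

Every $v\in B^{q-1}$ satisfies $\|m_{2^{-j}}^*v\|_{C^1(A)}\le C2^{-j(L+1)}\|v\|$ for $j\ge0$. So $HFR$ is bounded into $W^p_0$, by (1). Thus $K$ is bounded into $W^p_\varepsilon$, on a neighbourhood of $\overline D$, for all small $\varepsilon>0$. In the nonresonant case this also holds for $\varepsilon=0$.

Rescaling Sobolev's inequality on $A$ gives
$$\|u\|_{L^s(2^{-j}A)}\le C\,2^{-j(1+2n/s-2n/p-\varepsilon)}\|u\|_{W^p_\varepsilon(2^{-j}A)} .$$
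If $1/s>1/p-1/(2n)$ and $\varepsilon$ is small, the contribution of small annuli tends to zero uniformly. Rellich's theorem away from $0$ then proves assertion (2). For $\varepsilon=0$ and $s=p^*$, sum over $j$ and use $\ell^p\subset\ell^{p^*}$.

Let $p>2n$, $\lambda=1-2n/p$ and $\|u\|_{W_0^p}\le1$. Rescaling Morrey's inequality gives $|u_I(z)|\le C|z|^\lambda$. It also gives $|u_I(z)-u_I(w)|\le C|z-w|^\lambda$ when $z,w$ lie in a common annulus $2^{-j}A$. If they do not, then $|z|+|w|\le3|z-w|$, and the first bound suffices. This proves assertion (3).

The construction depends on $p$ only through the position of the numbers $a_q$ among the integers. This is the same for all $p>2n$. With the Arzelà–Ascoli theorem, this proves assertion (5).

### Step 5. Sharpness

The map $u\mapsto\Pi_ku_k$ is given by integration over spheres against smooth forms. It therefore extends to currents on a punctured ball, and (3) gives
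$$\Pi_k(\bar\partial u)_k=\bar\partial\rho\wedge(\Pi_k\alpha_k)'.\tag{7}$$
A nonzero element of $\mathcal H^q_k$ is annihilated by $\iota$, so it is not of this form. This completes assertion (1).

In the resonant case, take $k=a_q$ and $0\ne h\in\mathcal H^{q-1}_k$. Then $|h|$ is homogeneous of degree $1-2n/p=-2n/p^*$. Near $0$, the form $\varphi=\bar\partial\big(\log\log(1/\rho)\,h\big)$ is $O(\rho^{-2n/p}/|\log\rho|)$, so it lies in $L^p$.

By (7), every solution $u$ has $\Pi_k\alpha_k=\log\log(1/\rho)\,h+\text{const}$. The mean of $|u|$ over almost every small sphere is therefore at least $c\rho^{-2n/p^*}$. Hence $u\notin L^{p^*}$, which proves assertion (4). ∎

## 4. Proof of Theorem B

The key point is that the graph norm of $\bar\partial_{\min}+\bar\partial_{\min}^*$ controls $\partial\varphi$. This reduces every degree to the case of $(n,0)$-forms, whose $L^2$ norm is unchanged by a resolution.

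### 4.1. Two estimates valid for all singularities

On a Hermitian manifold, let $\bar\partial_{\min}$ be the $L^2$ closure of $\bar\partial$ on test forms of type $(0,\bullet)$. Give $V=\operatorname{Dom}\bar\partial_{\min}\cap\operatorname{Dom}\bar\partial_{\min}^*$ the norm
$$\|\varphi\|_V^2=\|\varphi\|^2+\|\bar\partial_{\min}\varphi\|^2+\|\bar\partial^*_{\min}\varphi\|^2 .$$

**Lemma 2.** *Let $(Z,g)$ be a Kähler manifold that admits some complete Kähler metric $g'$. Then $\|\partial\varphi\|\le\|\varphi\|_V$ for all $\varphi\in V$.*

*Proof.* We use Demailly's approximation by complete metrics [D]. Let $\mathsf D=\bar\partial_{\max}+\bar\partial_{\max}^*$ on $(n,\bullet)$-forms; it is self-adjoint. With $*$ the complex-linear Hodge star, $u=*\bar\varphi$ lies in $\operatorname{Dom}\mathsf D$. The form $f=(\mathsf D+i)u$ has norm $\|\varphi\|_V$. We must show $\|\bar\partial{*u}\|\le\|f\|$.

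Put $g_\varepsilon=g+\varepsilon g'$. For $(n,q)$-forms we have the standard pointwise inequality
$$|b|^2_{g_\varepsilon}dV_{g_\varepsilon}\le|b|_g^2\,dV_g.\tag{8}$$
So $u_\varepsilon=(\mathsf D_\varepsilon+i)^{-1}f$ is defined, and
$$\|u_\varepsilon\|_\varepsilon^2+\|\bar\partial u_\varepsilon\|_\varepsilon^2+\|\bar\partial^*_\varepsilon u_\varepsilon\|_\varepsilon^2\le\|f\|^2 .$$
Since $g_\varepsilon$ is complete, test forms are dense in $\operatorname{Dom}\mathsf D_\varepsilon$. The Kähler identity $\Delta_{\bar\partial}=\Delta_\partial$, together with $\partial=0$ on $(n,\bullet)$-forms, gives
$$\|\bar\partial{*_\varepsilon u_\varepsilon}\|_\varepsilon=\|\partial_\varepsilon^*u_\varepsilon\|_\varepsilon=\|\mathsf D_\varepsilon u_\varepsilon\|_\varepsilon\le\|f\|.$$

Along a sequence $\varepsilon\to0$, we have $u_\varepsilon\rightharpoonup v$ and $\bar\partial_\varepsilon^*u_\varepsilon\rightharpoonup w$ in $L^2_{\rm loc}(Z)$. The forms $v$, $\bar\partial v$, $w$ and $\bar\partial{*v}$ all have $g$-norm at most $\|f\|$. Moreover $\bar\partial v+w+iv=f$.

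Let $b\in\operatorname{Dom}\bar\partial_{\max}$ for the metric $g$. By (8) it lies in the corresponding domain for $g_\varepsilon$, so
$$(\bar\partial b,u_\varepsilon)_\varepsilon=(b,\bar\partial_\varepsilon^*u_\varepsilon)_\varepsilon .$$
By (8) and Cauchy–Schwarz, both integrals are uniformly small outside a large compact set. Passing to the limit gives $(\bar\partial b,v)=(b,w)$. Hence $v\in\operatorname{Dom}\mathsf D$ and $(\mathsf D+i)v=f$. Therefore $v=u$. ∎

**Lemma 3.** *Let $U\Subset D'$ and $0\le1/2-1/s<1/(2\kappa)$. The set of $(0,q)$-forms with $\|\varphi\|_{L^2(D')}+\|\partial\varphi\|_{L^2(D')}\le1$ is relatively compact in $L^s(U)$.*

*Proof.* Consider the $(n,0)$-forms $v_I=\bar\varphi\wedge dz_I$, for $|I|=n-q$. Both $v_I$ and $\bar\partial v_I$ are bounded in $L^2$. Moreover $\sum_I|v_I|^2=c|\varphi|^2$ pointwise, with $c>0$ constant. To see this, note that the sum is invariant under unitary changes of coordinates, and take the tangent space to be $\mathbb C^n\times0$. So it suffices to treat one form $v=v_I$.

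As in Bei's treatment of $(n,0)$-forms [B], pass to $\tilde v=\pi^*v$. Fix a Hermitian metric on $M$ that dominates the pulled-back metric over $\overline{D'}$. By the monotonicity (8), $\tilde v$ and $\bar\partial\tilde v$ are bounded in $L^2$ off the exceptional set. The $\bar\partial$-equation for $L^2$ forms extends across analytic sets [D, Lemma 6.9]. By ellipticity, $\tilde v$ is bounded in $W^{1,2}(\pi^{-1}U)$. It therefore ranges over a relatively compact subset of $L^\sigma(\pi^{-1}U)$ for every $\sigma<2n/(n-1)$.

Write $\pi^*dV_X=J^2dV_M$. For $\sigma>s$, Hölder's inequality gives
$$\int_U|v|^sdV_X=\int_{\pi^{-1}U}|\tilde v|^sJ^{2-s}dV_M\le\|\tilde v\|_{L^\sigma}^s\Big(\int_{\pi^{-1}U} J^{-\frac{(s-2)\sigma}{\sigma-s}}dV_M\Big)^{1-s/\sigma}.$$
The last integral is finite if $e(1-2/s)<2/s-2/\sigma$. We can choose such a $\sigma<2n/(n-1)$, because $(e+1)(1-2/s)<1/n$. ∎

We use Demailly's theorem [D, Theorem 1.5]: if a relatively compact open subset of a Kähler manifold admits a complete Kähler metric, it still does after an analytic subset of the ambient manifold is removed. Apply this to $\Omega'$ or $\mathbb P^N$, remove $X_{\rm sing}$, and restrict the metric to $X_{\rm reg}$. It follows that Lemma 2 applies to $D'_{\rm reg}$ and to the regular part of a projective variety.

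In the projective case, Lemma 3 in finitely many affine charts shows that $V\hookrightarrow L^2$ is compact. This proves the Corollary.

### 4.2. The homotopy: proof of (1) and (2)

On $Z=D'_{\rm reg}$ let $\Box=(\bar\partial_{\min}+\bar\partial_{\min}^*)^2$, and set
$$\Lambda=(1+\Box)^{-1},\qquad\Gamma=\bar\partial_{\min}^*\Lambda .$$
Then $1=[\bar\partial,\Gamma]+\Lambda$ on $\operatorname{Dom}\bar\partial_{\min}$. The operators $\Lambda=\Lambda^*$, $\Gamma$ and $\Gamma^*=\bar\partial_{\min}\Lambda$ are bounded from $L^2$ to $V$.

Put $m=n+4$. Choose Stein open sets $D\Subset D_0\Subset\dots\Subset D_m=D'$, and cutoffs $\chi_i\in C_c^\infty(D_i)$ equal to $1$ on $D_{i-1}$. Define operators from forms on $D_i$ to forms on $D_{i-1}$ by
$$Q_i\varphi=\Gamma(\chi_i\varphi),\qquad R_i\varphi=\Lambda(\chi_i\varphi)+\Gamma(\bar\partial\chi_i\wedge\varphi).$$
Suppressing restriction maps, they have three properties.

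* They are continuous $L^2_{\rm loc}(D_i)\to\mathcal F^2(D_{i-1})$.
* On $\mathcal F^2(D_i)$ we have $1=[\bar\partial,Q_i]+R_i$, because $\chi_i\varphi\in\operatorname{Dom}\bar\partial_{\min}$. Hence $R_i$ commutes with $\bar\partial$.
* For $s$ as in Lemma 3, they are compact $L^2\to L^s$, by Lemmas 2 and 3. The same argument for their adjoints shows that they are compact $L^{s'}\to L^2$, where $1/s+1/s'=1$.

Rationality enters through Ruppenthal's theorem [R3, Corollary 1.3]: on a space with rational singularities, $(\mathcal F^2,\bar\partial)$ is a fine resolution of $\mathcal O_X$. So the Fréchet complex $E=\mathcal F^2(D_{n+2})$ is exact in positive degrees. Apply Lemma 1 to the restriction map into
$$B=\{u\in\mathcal F^2(D_{n+1}):u,\bar\partial u\in L^2(D_{n+1})\}.$$
This gives $1=[\bar\partial,H]+P_0$, where $P_0$ takes values in holomorphic functions. With $S=R_1\cdots R_{n+1}$, define
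$$K=\sum_{i=1}^{n+1}R_1\cdots R_{i-1}Q_i+S\big(Q_{m-1}+R_{m-1}Q_m+HR_{m-1}R_m\big),$$
$$P=SP_0R_{m-1}R_m .$$
The identities above telescope to $1=[\bar\partial,K]+P$ on $\mathcal F^2(D')$. Also $P\varphi$ is holomorphic, since $S$ commutes with $\bar\partial$.

Each summand of $K$ begins and ends with some $Q_i$ or $R_i$, and $HR_{m-1}$ is bounded on $L^2$. This proves assertion (1). Assertion (2) follows for $p\ge2$ from $\mathcal F^p\subset\mathcal F^2$, and for $p<2$ by approximation with test forms.

### 4.3. Proof of (3)

On functions, $\operatorname{Dom}\bar\partial_{\min}=W_0^{1,2}(Z)$. For a $(0,1)$-form $\varphi$ and a function $\psi$, the function $f=\Gamma\varphi+\Lambda\psi$ satisfies
$$\tfrac12(df,dg)+(f,g)=(\varphi,\bar\partial g)+(\psi,g),\qquad g\in W_0^{1,2}(Z).$$
Since $Z$ is a minimal submanifold, the Michael–Simon inequality $\|g\|_{2n/(2n-1)}\le C\|dg\|_1$ holds for test functions [MS]. Also $Z$ has finite volume. Hence $L^2$ data give $f\in L^\sigma$ for all $\sigma<2n/(n-1)$.

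For data of norm at most $1$ in $L^p$, with $p>2n$, we use Stampacchia's truncation argument. Test with $g=(\operatorname{Re}f-t)_+$ for $t>0$, and let $\mu(t)$ be the volume of $\{g>0\}$. We get $\|dg\|_2\le C\mu(t)^{1/2-1/p}$, and hence
$$\int_t^\infty\mu=\|g\|_1\le C\mu(t)^{1+1/(2n)-1/p}.$$
The exponent exceeds $1$, so integrating this differential inequality gives $\mu(t)=0$ for $t\ge C'$. Applying this also to $-f$ and $\pm if$ bounds $\|f\|_\infty$.

By interpolation, $Q_i$ on $(0,1)$-forms and $R_i$ on functions are bounded $L^p\to L^s$ whenever $p\ge2$ and $1/s>1/p-1/(2n)$. In particular, $S$ is bounded $L^2\to L^\infty$ on functions. So $K$ has the stated bounds. Compactness for $s<\infty$ follows by interpolation with compactness into $L^2$.

Now let $\varphi=\sum\varphi_jd\bar z_j$ be bounded and closed. Such forms lie in $\mathcal F^2$, by an argument of Sibony given in [R3]. So $u=K\varphi$ solves $\bar\partial u=\varphi$ on $D_0$. The function $\tilde u=\pi^*u$ is bounded with bounded $\bar\partial$, so it is locally $C^{1/2}$ on $\pi^{-1}D_0$.

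Let $\gamma$ be a small holomorphic disc in a fibre of $\pi$, and let $\tilde u_\varepsilon$ be a mollification of $\tilde u$ in a chart. Since $\gamma^*d\pi_j=0$, we have $\bar\partial(\tilde u_\varepsilon\circ\gamma)=O(\varepsilon)$. So $\tilde u\circ\gamma$ is holomorphic. The fibres are compact, and they are connected because $X$ is normal. Hence $\tilde u$ is constant on each fibre.

Apply Łojasiewicz's inequality to $|\pi(x)-\pi(y)|^2$. It gives $\theta>0$ such that every pair $(x,y)$ over $\overline D$ lies within distance $C|\pi(x)-\pi(y)|^\theta$ of a pair in a common fibre. Therefore $u\in C^{\theta/2}(\overline D)$. ∎

## 5. Proof of Theorem C

By [LR, §6.1], each coefficient of the kernel of $\mathcal K$ is a finite sum of terms
$$k(\zeta,z)=\omega(\zeta)\,h(\zeta,z)\,v(\zeta,z)\,\frac{\overline{\zeta_i-z_i}}{|\zeta-z|^{2l}},\qquad 1\le l\le n.$$
Here $|\omega|\le C|\zeta|^{-\delta}$, and $h$ is a homogeneous polynomial of degree $\delta$. The factor $v$ comes from the weight; it is bounded and uniformly Lipschitz in $z$. Put $W=(1+|\zeta-z|/|\zeta|)^\delta$. Then
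$$|k(\zeta,z)|\le \frac{CW}{|\zeta-z|^{2n-1}},\qquad|k(\zeta,z)-k(\zeta,w)|\le\frac{CW|z-w|}{|\zeta-z|^{2n}},$$
the second estimate holding for $|\zeta-z|\ge2|z-w|$.

Let $\|\varphi\|_p=1$, and extend $\varphi$ by zero. Fix $b$ with $2n/(2n-\delta)<b<p$, so that its conjugate exponent satisfies $\delta b'<2n$. By [LR, §2], balls of radius $t$ in $X$ have volume comparable to $t^{2n}$, and
$$\int_{X\cap B(z,t)}|\zeta|^{-\delta b'}dV\le Ct^{2n-\delta b'}.$$
Hölder's inequality gives
$$J(z,t):=t^{-2n}\int_{X\cap B(z,t)}\Big(1+\frac t{|\zeta|}\Big)^\delta|\varphi|\,dV\le C\min\{\Phi(z),\,t^{-2n/p}\}.$$
Here $\Phi^b$ is the Hardy–Littlewood maximal function of $|\varphi|^b$ on $X$, so $\|\Phi\|_p\le C$.

For $p<2n$ we use Hedberg's argument [H]. Sum over dyadic $t$, splitting where the two bounds agree:
$$|\mathcal K\varphi(z)|\le C\sum_t tJ(z,t)\le C\Phi(z)^{1-p/(2n)}.$$
Since $p^*(1-p/(2n))=p$, this gives the $L^{p^*}$ bound.

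For $p>2n$ the same sum is bounded, because $t$ is bounded above. With $\ell=|z-w|$, each coefficient of $\mathcal K\varphi$ changes between $z$ and $w$ by at most
$$C\sum_{t\le8\ell}t\big(J(z,t)+J(w,t)\big)+C\ell\sum_{t\ge\ell}J(z,t)\le C\ell^{1-2n/p}.\qquad∎$$

## References

[ALRSW] M. Andersson, R. Lärkäng, J. Ruppenthal, H. Samuelsson Kalm, E. Wulcan, *Estimates for the $\bar\partial$-equation on canonical surfaces*, arXiv:1804.01004.

[AS] M. Andersson, H. Samuelsson, *A Dolbeault–Grothendieck lemma on complex spaces via Koppelman formulas*, arXiv:1010.6142.

[B] F. Bei, *Degenerating Hermitian metrics and spectral geometry of the canonical bundle*, arXiv:1607.00289.

[BP] F. Bei, P. Piazza, *On analytic Todd classes of singular varieties*, arXiv:1904.06917.

[D] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).

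[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972).

[LR] R. Lärkäng, J. Ruppenthal, *Koppelman formulas on affine cones over smooth projective complete intersections*, arXiv:1509.00987.

[LT] P. Li, G. Tian, *On the heat kernel of the Bergmann metric on algebraic varieties*, J. Amer. Math. Soc. 8 (1995).

[MS] J. H. Michael, L. M. Simon, *Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$*, Comm. Pure Appl. Math. 26 (1973).

[OR] N. Øvrelid, J. Ruppenthal, *$L^2$-properties of the $\bar\partial$ and the $\bar\partial$-Neumann operator on spaces with isolated singularities*, arXiv:1212.1777.

[OV] N. Øvrelid, S. Vassiliadou, *$L^2$-$\bar\partial$-cohomology groups of some singular complex spaces*, arXiv:1101.1860.

[R1] J. Ruppenthal, *The $\bar\partial$-equation on homogeneous varieties with an isolated singularity*, arXiv:0803.1188.

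[R2] J. Ruppenthal, *About the $\bar\partial$-equation at isolated singularities with regular exceptional set*, arXiv:0803.0152.

[R3] J. Ruppenthal, *$L^2$-Serre duality on singular complex spaces and rational singularities*, arXiv:1401.4563.

[R4] J. Ruppenthal, *Compactness of the $\bar\partial$-Neumann operator on singular complex spaces*, arXiv:1007.4488.

[RZ] J. Ruppenthal, E. S. Zeron, *An explicit $\bar\partial$-integration formula for weighted homogeneous varieties*, arXiv:0803.0136.
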